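\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\idp}{{\mathfrak{p}}}
\newcommand{\np}{\Vert\mathfrak{p}\Vert}
\newcommand{\CH}{{\mathfrak{C}}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Discriminants of elementary-abelian extensions]{A short proof of the asymptotics of elementary-abelian extensions of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R45; Secondary 11R58}

\begin{abstract}
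We give a short proof of Potthast's asymptotic formula, including its error term, for the number of elementary-abelian $p$-extensions of an arbitrary global function field of characteristic $p$, counted by discriminant. The proof rests on the Riemann-Roch theorem and one concavity argument. It needs neither class field theory nor exact local counts.
\end{abstract}

\maketitle

\section{Introduction and notations}

Abelian extensions of a global field were counted by discriminant by David Wright \cite{Wr}, under the assumption that the characteristic does not divide their degree. For $p$-extensions in characteristic $p$ the problem changes its nature, because every place can ramify in infinitely many ways. Thorsten Lagemann counted such extensions by conductor and derived bounds for the count by discriminant \cite{La2}, \cite{La3}. For elementary-abelian $p$-groups, the asymptotics by discriminant were then determined by Nicolas Potthast \cite{Pot}.

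Several related results have appeared since. Ratko Darda and Takehiko Yasuda \cite{DY} treat a general class of heights for abelian $p$-groups and obtain the exponent of growth for the discriminant. Jiazhi He \cite{He} counts abelian extensions by conductor with local conditions, and Fabian Gundlach \cite{Gun} counts abelian $p$-extensions by certain jumps of the ramification filtration. To our knowledge, the argument in \cite{Pot} has remained the only proof of the asymptotic formula for the discriminant. The purpose of this article is to give a much shorter one.

\subsection{Notations} \hfill \\
Throughout, $F$ is a global function field of characteristic $p$ with field of constants $\F_q$ and genus $g_F$, and $r \geq 1$ is an integer. For a place $\idp$, we write the completion as $F_\idp = k_\idp((\pi_\idp))$, and we put $\OO_\idp := k_\idp[[\pi_\idp]]$ and $\np := |k_\idp| = q^{\deg(\idp)}$. The Artin-Schreier operator is $\wp(x) := x^p - x$. Vector spaces, linear maps and $\Hom$ are taken over $\F_p$. We fix $W := \F_p^r$ and identify linear maps on a quotient $W/U$ with linear maps on $W$ that vanish on $U$.

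For $X = q^m$, let $Z(F, C_p^r; X)$ be the number of Galois extensions $K/F$ inside a fixed algebraic closure with $\Gal(K/F) \cong C_p^r$ whose discriminant $\partial(K/F)$ has degree $m$. We put
\[
\Phi(s) := \sum_{m \geq 0} Z(F, C_p^r; q^m) \, q^{-ms}.
\]
Implied constants may depend on $F$, $r$ and the parameters $\epsilon$ and $\delta$, but never on the place $\idp$ or on $s$.

\subsection{Main result of this article} \hfill \\
We define the exponents
\[
a := \frac{1 + r(p-1)}{p(p^r-1)}, \qquad a' := \frac{1 - \frac{1}{p} + r(p-1)}{p(p^r-1)}
\]
and the integers
\[
(b, L) := \begin{cases}
\bigl(p-1,\ (p-1)\lcm(2, \ldots, p)\bigr) & \text{for } r = 1, \\
(4,\ 12) & \text{for } r = p = 2, \\
\bigl(1,\ p(p^r-1)\bigr) & \text{otherwise.}
\end{cases}
\]
We call the third case \emph{generic}. It is characterised by $(p-1)(r-1) \geq 2$.

\begin{theorem}[{\cite[Theorem 1.1]{Pot}}] \label{Main}
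There are real polynomials $P_{m \bmod L}$ of degree at most $b-1$, one for each residue class modulo $L$, such that
\[
Z(F, C_p^r; X) = P_{m \bmod L}(\log X) \cdot X^{a} + O\bigl(X^{a' + \epsilon}\bigr)
\]
for $X = q^m \to \infty$ and every $\epsilon > 0$. At least one of these polynomials has degree $b-1$, and all those of degree $b-1$ have a positive leading coefficient.
\end{theorem}

\subsection{Overview of this article} \hfill \\
In Section \ref{SecAS}, we describe Artin-Schreier extensions by their principal parts. The Riemann-Roch theorem then controls the failure of the local-global principle for all base fields at once. This takes the place of the class field theory, the $S$-units and the Selmer groups in \cite[Section 6]{Pot}. In Section \ref{SecChains}, we sort the local data by chains of subspaces and prove a single inequality, Proposition \ref{Key}, which shows that all but $b$ non-trivial chains are negligible. This takes the place of the exact computation of the Euler factors and of the inductive estimates of their terms in \cite[Section 5]{Pot}. Section \ref{SecSeries} contains the continuation of $\Phi(s)$ and the proof of Theorem \ref{Main}. We only quote textbook results, each of which is stated where it is needed, and the Hasse-Weil theorem is not among them. The further results of \cite{Pot}, namely the asymptotics over local fields and the exact formulae for a fixed discriminant, are not treated here.

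The framework is taken from earlier work. Potthast counts injective linear maps into $F/\wp(F)$ by inclusion-exclusion when $F$ is rational or local. He also identified the dominant local configurations, which are our critical chains, and the corresponding product of zeta functions. Detecting a finite obstruction by characters goes back to Wright \cite{Wr}. Proposition \ref{LocalGlobal} is an additive counterpart of the exact sequence from class field theory used by Gundlach \cite[Section 3]{Gun}, and the role of the places of degree greater than $2g_F - 2$ was found by Lagemann \cite[Lemma 4.4]{La2} in terms of Selmer groups. Deducing global asymptotics from mere estimates of Euler factors is a standard technique, used for wild extensions in \cite[Section 5]{GS}, for example. The main new step is the proof of Proposition \ref{Key}.

\section{Artin-Schreier extensions and their principal parts} \label{SecAS}

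We consider the vector spaces
\[
V := F/\wp(F) \qquad \text{and} \qquad V_\idp := F_\idp/\bigl(\OO_\idp + \wp(F_\idp)\bigr)
\]
and write $u \mapsto u_\idp$ for the natural map $V \to V_\idp$. Every $v \in V_\idp$ is represented by a unique finite sum
\begin{equation} \label{Reduced}
\sum_{j \geq 0} x_j(v) \, \pi_\idp^{-j} \qquad \text{with } x_j(v) \in k_\idp \text{ and } x_j(v) = 0 \text{ for } p \mid j.
\end{equation}
Indeed, such a representative exists since $k_\idp$ is perfect and $x^p \pi_\idp^{-pj} \equiv x \pi_\idp^{-j}$ modulo $\wp(F_\idp)$. It is unique since a pole of an element of $\OO_\idp + \wp(F_\idp)$ has order divisible by $p$. The maps $x_j \colon V_\idp \to k_\idp$ are linear.

\begin{definition}
We put $c(0) := 0$ and $c(v) := 1 + \max\{j : x_j(v) \neq 0\}$ for $0 \neq v \in V_\idp$. For $\varphi \in \Hom(W, V_\idp)$, we put $d(\varphi) := \sum_{w \in W} c(\varphi(w))$.
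\end{definition}

We recall three classical facts.
\begin{enumerate}
\item[(i)] The map $Y \mapsto F(\wp^{-1}(Y))$ is a bijection from the finite subspaces of $V$ to the finite elementary-abelian $p$-extensions of $F$. Subspaces correspond to subfields, and the Galois group is $C_p^{\dim Y}$ \cite[Chapter VI, Theorem 8.3]{Lang}.
\item[(ii)] For $u \in F \setminus \wp(F)$, the exponent of $\idp$ in the discriminant of $F(\wp^{-1}(u))/F$ is $0$ if $u$ is regular at $\idp$, and it is $(p-1)(j+1)$ if $u$ has a pole of order $j$ at $\idp$ with $p \nmid j$ \cite[Proposition 3.7.8]{St}.
\item[(iii)] The discriminant of a finite abelian extension is the product of the Artin conductors of its characters, and the Artin conductor is invariant under inflation \cite[Chapter VI, \S 3]{Se}.
\end{enumerate}

\begin{proposition} \label{Disc}
Every $C_p^r$-extension of $F$ has the form $K = F(\wp^{-1}(\iota(W)))$ for exactly $|\Aut(W)|$ injective linear maps $\iota \colon W \to V$. If $\iota_\idp$ denotes the composite of $\iota$ with $V \to V_\idp$, then $\partial(K/F) = \prod_\idp \idp^{d(\iota_\idp)}$.
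\end{proposition}

\begin{proof}
The first claim follows from (i). Each non-trivial character of $\Gal(K/F)$ belongs to exactly one subextension $F'/F$ of degree $p$, so (iii) gives $\partial(K/F) = \prod_{F'} \partial(F'/F)$. The fields $F'$ correspond to the lines $\F_p u \subseteq \iota(W)$. As $F$ is dense in $F_\idp$, the class $u$ has a representative in $F$ whose principal part at $\idp$ is the sum \eqref{Reduced} for $v = u_\idp$. By (ii), the exponent of $\idp$ in $\partial(F'/F)$ is therefore $(p-1)c(u_\idp) = \sum_{\lambda \in \F_p^\times} c(\lambda u_\idp)$. It remains to sum over all lines.
\end{proof}

\begin{proposition} \label{LocalGlobal}
There are finite vector spaces $V_{\mathrm{ur}}$ and $B$ and an exact sequence
\[
0 \longrightarrow V_{\mathrm{ur}} \longrightarrow V \longrightarrow \bigoplus_\idp V_\idp \stackrel{\beta}{\longrightarrow} B \longrightarrow 0.
\]
If $\deg(\idp) > 2g_F - 2$, then $\beta$ maps the subspace $k_\idp \pi_\idp^{-1}$ of $V_\idp$ onto $B$.
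\end{proposition}

\begin{proof}
We use the Riemann-Roch theorem in the following form \cite[Theorems 1.5.4 and 1.5.17]{St}: for every divisor $\prod_\idp \idp^{m_\idp}$, the cokernel of $F \to \bigoplus_\idp F_\idp/\pi_\idp^{-m_\idp}\OO_\idp$ is finite, and it vanishes if the divisor has degree greater than $2g_F - 2$. The trivial divisor yields an exact sequence
\[
0 \longrightarrow F/\F_q \longrightarrow \bigoplus_\idp F_\idp/\OO_\idp \longrightarrow T \longrightarrow 0
\]
with $T$ finite. The divisor $\idp$ shows that $k_\idp \pi_\idp^{-1}$ maps onto $T$ if $\deg(\idp) > 2g_F - 2$. The operator $\wp$ acts on this sequence, and the snake lemma gives the exact sequence
\[
\ker(\wp \colon T \to T) \longrightarrow F/\bigl(\F_q + \wp(F)\bigr) \longrightarrow \bigoplus_\idp V_\idp \longrightarrow T/\wp(T) \longrightarrow 0.
\]
Its first term is finite and its second term is a quotient of $V$ by a finite subspace. Hence, the claims hold with $B := T/\wp(T)$.
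\end{proof}

\section{Chains of subspaces} \label{SecChains}

\begin{definition}
A \emph{chain} is a sequence $\CH = (W_0 \subseteq W_1 \subseteq \ldots)$ of subspaces of $W$ such that $W_j = W_{j+1}$ for $j = 0, p, 2p, \ldots$ and $W_j = W$ for large $j$. It is \emph{trivial} if $W_0 = W$. With $n_j := \dim(W/W_j)$, we put
\[
A(\CH) := \sum_{p \, \nmid \, j} n_j \qquad \text{and} \qquad d(\CH) := \sum_{j \geq 0} |W \setminus W_j| = \sum_{j \geq 0} \bigl(p^r - p^{r - n_j}\bigr).
\]
The \emph{chain of} a map $\varphi \in \Hom(W, V_\idp)$ is given by
\[
W_j := \{w \in W : c(\varphi(w)) \leq j\} = \bigcap_{i \geq j} \ker(x_i \circ \varphi).
\]
\end{definition}

If $\varphi$ has the chain $\CH$, then $W_0 = \ker(\varphi)$. Moreover, $d(\varphi) = d(\CH)$, as both sides count the pairs $(w, j)$ with $w \notin W_j$. Rather than counting the maps with a given chain exactly, we approximate them by the group
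\[
H_\idp(\CH) := \{\varphi \in \Hom(W, V_\idp) : x_j \circ \varphi \text{ vanishes on } W_j \text{ for all } j\}.
\]

\begin{lemma} \label{Count}
The following statements hold.
\begin{enumerate}
\item[a)] The group $H_\idp(\CH)$ has order $\np^{A(\CH)}$ and contains all maps with chain $\CH$. For fixed $\CH$, only $O(\np^{A(\CH) - 1})$ of its elements have another chain.
\item[b)] The sum $\sum_\CH t^{d(\CH)}$ over all chains converges for $0 < t < 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{a)}: By \eqref{Reduced}, we have $H_\idp(\CH) \cong \prod_{p \nmid j} \Hom(W/W_j, k_\idp)$, which gives the order. A map lies in $H_\idp(\CH)$ if and only if its chain $\CH'$ contains $\CH$ term by term. There are finitely many such $\CH'$. Each $\CH' \neq \CH$ among them satisfies $A(\CH') \leq A(\CH) - 1$, because a chain is determined by its terms with $p \nmid j$. As at most $\np^{A(\CH')}$ maps have the chain $\CH'$, the claim follows.

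\underline{b)}: A chain is determined by the $p^r$ numbers $\min\{j : w \in W_j\}$ for $w \in W$, and these add up to $d(\CH)$. So the sum is at most $(1-t)^{-p^r}$.
\end{proof}

\begin{definition}
A non-trivial chain is \emph{short} if $W_p = W$. The \emph{full} chain is the short chain with $W_0 = \ldots = W_{p-1} = 0$. For $r = 1$ and for $r = p = 2$, we call all short chains \emph{critical}. In the generic case, we call only the full chain \emph{critical}.
\end{definition}

\begin{lemma} \label{Critical}
There are exactly $b$ critical chains, and each of them satisfies $d(\CH) \mid L$ and $a \cdot d(\CH) - A(\CH) = 1$.
\end{lemma}

\begin{proof}
We list the pairs $(A(\CH), d(\CH))$. For $r = 1$, we have $a = \frac{1}{p-1}$. A short chain is given by the number $\ell \in \{2, \ldots, p\}$ of its zero terms, and its pair is $(\ell - 1, \ell(p-1))$. For $r = p = 2$, we have $a = \frac12$. A short chain is given by $W_0 = W_1 \neq W$, where the three lines yield $(1, 4)$ and the zero space yields $(2, 6)$. In the generic case, the only pair is $(r(p-1), p(p^r-1))$.
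\end{proof}

\begin{proposition} \label{Key}
Every non-trivial chain $\CH$ satisfies
\[
a' \cdot d(\CH) - A(\CH) \geq \begin{cases}
\frac12 & \text{if $\CH$ is critical,} \\
1 & \text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
For real $n$, we put
\[
f(n) := \Bigl(r + \frac1p\Bigr) \frac{p^r - p^{r-n}}{p^r - 1} \qquad \text{and} \qquad h(n) := p\bigl(f(n) - n\bigr),
\]
so that $a'(p^r - p^{r-n}) = \frac{p-1}{p} f(n)$. The function $f$ is increasing with $f(0) = 0$, and $h$ is concave with $h(r) = 1$.

\underline{Step 1:} We show that, for integers $n$,
\begin{equation} \label{hBound}
h(n) \geq 1 \ \text{ if } 0 < n \leq r, \qquad h(n) \geq 2 \ \text{ if } 0 < n < r \text{ in the generic case.}
\end{equation}
For $r = 1$ there is nothing left to prove, and for $r = p = 2$ we have $h(1) = \frac43$. In the generic case, by concavity we only have to consider
\[
h(1) = \frac{pr+1}{1 + p^{-1} + \ldots + p^{1-r}} - p \qquad \text{and} \qquad h(r-1) = p + 1 - (p-1)\frac{pr+1}{p^r-1}.
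\]
The first value is at least $2$ because
\[
(p+2)(1 + p^{-1} + \ldots + p^{1-r}) \leq (p+2) + 2 + (r-2) \leq pr + 1,
\]
where the last inequality is $(p-1)(r-1) \geq 2$. Since $r \geq 3$, or $r = 2$ and $p \geq 3$, we also have $p^{r-1} \geq r+1$. Thus $p^r - 1 \geq pr + 1$, and the second value is at least $2$.

\underline{Step 2:} We cut the non-increasing sequence $(n_j)_{j \geq 0}$ into the blocks
\[
(m_0, \ldots, m_{p-1}) = (n_{kp}, \ldots, n_{kp+p-1}), \qquad k \geq 0.
\]
The contribution of one block to $a' \cdot d(\CH) - A(\CH)$ is
\[
\frac{p-1}{p} \sum_{j=0}^{p-1} f(m_j) - \sum_{j=1}^{p-1} m_j = \frac1p \sum_{j=1}^{p-1} t_j \qquad \text{with} \quad t_j := h(m_j) + f(m_0) - f(m_j).
\]
A zero block contributes $0$. In a non-zero block, \eqref{hBound} gives
\begin{equation} \label{tBound}
t_j \geq h(m_j) \geq 1 \ \text{ if } m_j > 0, \qquad t_j = f(m_0) \geq m_0 \geq 1 \ \text{ if } m_j = 0.
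\end{equation}
So every non-zero block contributes at least $\frac{p-1}{p} \geq \frac12$. This settles the critical chains. It also settles the chains which are not short, as they have at least two non-zero blocks.

We are left with a chain in the generic case which is short but not full. In its only non-zero block, there is a least index $j \geq 1$ with $m_j < r$. If $m_j > 0$, then $t_j \geq 2$ by \eqref{hBound} and \eqref{tBound}. If $m_j = 0$, then $j \geq 2$ because $m_1 = m_0 > 0$. Hence $m_0 = m_1 = r$, and $t_j \geq r \geq 2$ by \eqref{tBound}. In both cases, the block contributes at least $\frac1p\bigl((p-2) + 2\bigr) = 1$.
\end{proof}

\section{The Dirichlet series and the asymptotics} \label{SecSeries}

\subsection{Decomposition into Euler products} \hfill \\
For a subspace $U \subseteq W$ and a complex character $\chi$ of the finite group $\Hom(W/U, B)$, we define
\[
E_\idp(U, \chi; s) := \sum_{\varphi \in \Hom(W/U, V_\idp)} \chi(\beta \circ \varphi) \, \np^{-d(\varphi)s}, \qquad E(U, \chi; s) := \prod_\idp E_\idp(U, \chi; s).
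\]
For now, we regard these as formal power series in $q^{-s}$. This makes sense because $d(\varphi) \geq 1$ for $\varphi \neq 0$, and because there are only finitely many places of a given degree and finitely many $\varphi \in \Hom(W, V_\idp)$ with a given value $d(\varphi)$.

\begin{proposition} \label{Decomposition}
There are rational numbers $e_U$ with $e_0 > 0$ such that
\[
\Phi(s) = \sum_{U \subseteq W} e_U \sum_\chi E(U, \chi; s).
\]
\end{proposition}

\begin{proof}
On $\Hom(W, V)$, the indicator function of the injective maps $\iota$ is the product $\prod_{w \neq 0} (1 - \mathbf{1}_{\iota(w) = 0})$. Expanding it gives $\sum_U \mu_U \mathbf{1}_{\iota(U) = 0}$ with integers $\mu_U$ and $\mu_0 = 1$. By Proposition \ref{Disc}, we obtain
\[
\Phi(s) = \frac{1}{|\Aut(W)|} \sum_{U \subseteq W} \mu_U \sum_{\iota \in \Hom(W/U, V)} \prod_\idp \np^{-d(\iota_\idp)s}.
\]
We apply the exact functor $\Hom(W/U, -)$ to the sequence in Proposition \ref{LocalGlobal}. This shows that a family $(\varphi_\idp) \in \bigoplus_\idp \Hom(W/U, V_\idp)$ equals $(\iota_\idp)$ for exactly $|\Hom(W/U, V_{\mathrm{ur}})|$ maps $\iota \in \Hom(W/U, V)$ if $\sum_\idp \beta \circ \varphi_\idp = 0$, and for none otherwise. By the orthogonality of characters, this number is in either case
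\[
\frac{|\Hom(W/U, V_{\mathrm{ur}})|}{|\Hom(W/U, B)|} \sum_\chi \prod_\idp \chi(\beta \circ \varphi_\idp).
\]
Summing over all families gives the claim.
\end{proof}

\subsection{Meromorphic continuation} \hfill \\
Let $\KK(U, \chi)$ be the set of critical chains for which $U \subseteq W_0$ and $\chi$ is trivial on $\Hom(W/W_0, B)$.

\begin{proposition} \label{Euler}
For $\re(s) > a$, the series $E(U, \chi; s)$ converges absolutely and
\[
E(U, \chi; s) = \Psi(U, \chi; s) \prod_{\CH \in \KK(U, \chi)} \zeta_F\bigl(d(\CH)s - A(\CH)\bigr),
\]
where $\zeta_F$ is the zeta function of $F$ and $\Psi(U, \chi; s)$ is holomorphic for $\re(s) > a'$. For $U = 0$ and the trivial character, we have $\Psi(0, 1; a) > 0$.
\end{proposition}

\begin{proof}
Let $\delta > 0$ and $\re(s) \geq a' + \delta$. We abbreviate $y_\CH := \np^{A(\CH) - d(\CH)s}$ and sort the terms of $E_\idp(U, \chi; s)$ by the chain $\CH$ of $\varphi$. The trivial chain contributes $1$.

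By Lemma \ref{Count} and Proposition \ref{Key}, the absolute values of the terms with a non-trivial and non-critical chain add up to at most
\[
\sum_\CH |y_\CH| \leq \sum_\CH \np^{-1 - \delta d(\CH)} \leq \np^{-1-\delta} \sum_\CH 2^{-\delta(d(\CH) - 1)} = O\bigl(\np^{-1-\delta}\bigr),
\]
where the sums run over these chains. In particular, every Euler factor converges absolutely and is holomorphic for $\re(s) > a'$.

Now, let $\CH$ be critical, so that $|y_\CH| \leq \np^{-1/2 - \delta}$ by Proposition \ref{Key}. If $U \not\subseteq W_0$, then $\CH$ does not occur. If $U \subseteq W_0$, then by Lemma \ref{Count}~a) it contributes
\begin{equation} \label{Average}
y_\CH \cdot \frac{1}{|H_\idp(\CH)|} \sum_{\varphi \in H_\idp(\CH)} \chi(\beta \circ \varphi) + O\bigl(\np^{-3/2 - \delta}\bigr).
\end{equation}
Because of $W_0 = W_1$, we have
\[
\Hom(W/W_0, k_\idp \pi_\idp^{-1}) \subseteq H_\idp(\CH) \subseteq \Hom(W/W_0, V_\idp).
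\]
For $\deg(\idp) > 2g_F - 2$, the homomorphism $\varphi \mapsto \beta \circ \varphi$ therefore maps $H_\idp(\CH)$ onto $\Hom(W/W_0, B)$ by Proposition \ref{LocalGlobal}. The average in \eqref{Average} is then $1$ if $\CH \in \KK(U, \chi)$ and $0$ otherwise. We absorb the finitely many other places into the implied constant and arrive at
\[
E_\idp(U, \chi; s) = 1 + \sum_{\CH \in \KK(U, \chi)} y_\CH + O\bigl(\np^{-1-\delta}\bigr).
\]
A product of two or more of these $y_\CH$ is $O(\np^{-1-\delta})$. Hence, the factor at $\idp$ of
\[
\Psi(U, \chi; s) := \prod_\idp \Bigl( E_\idp(U, \chi; s) \prod_{\CH \in \KK(U, \chi)} (1 - y_\CH) \Bigr)
\]
is $1 + O(\np^{-1-\delta})$, and the product converges absolutely and uniformly for $\re(s) \geq a' + \delta$. All factors of $\Psi(0, 1; a)$ are positive, so the same is true for their product.

For $\re(s) > a$ and critical $\CH$, Lemma \ref{Critical} gives $\re(d(\CH)s - A(\CH)) > 1$, so $\prod_\idp (1 - y_\CH)^{-1}$ converges to $\zeta_F(d(\CH)s - A(\CH))$. Thus the Euler product $E(U, \chi; s)$ converges to the stated value. Finally, the series $E(0, 1; s)$ has non-negative coefficients, which dominate those of $E(U, \chi; s)$. As its Euler product converges for real $s > a$, all these series converge absolutely for $\re(s) > a$ and agree there with their Euler products.
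\end{proof}

\begin{theorem} \label{Continuation}
The function $(1 - q^{L(a-s)})^b \, \Phi(s)$ extends holomorphically to the half-plane $\re(s) > a'$, and its value at $s = a$ is not zero.
\end{theorem}

\begin{proof}
We recall that $(1 - q^{1-s})\zeta_F(s)$ is holomorphic for $\re(s) > 0$ and non-zero at $s = 1$ \cite[Theorem 5.9]{Ro}. Let $\CH$ be critical. By Lemma \ref{Critical}, we have $d(\CH) \mid L$ and $d(\CH)s - A(\CH) = 1 - d(\CH)(a - s)$. By Proposition \ref{Key}, this number has positive real part for $\re(s) > a'$. Therefore,
\[
\bigl(1 - q^{L(a-s)}\bigr) \, \zeta_F\bigl(d(\CH)s - A(\CH)\bigr)
\]
is holomorphic for $\re(s) > a'$ and non-zero at $s = a$.

By Proposition \ref{Euler}, each function $(1 - q^{L(a-s)})^b E(U, \chi; s)$ is thus holomorphic for $\re(s) > a'$, and it vanishes at $s = a$ unless $\KK(U, \chi)$ contains all $b$ critical chains. The full chain has $W_0 = 0$, so it lies in $\KK(U, \chi)$ only for $U = 0$ and $\chi = 1$. The set $\KK(0, 1)$ does contain all critical chains, and the corresponding function is non-zero at $s = a$ because $\Psi(0, 1; a) > 0$. Proposition \ref{Decomposition} completes the proof.
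\end{proof}

\subsection{Asymptotics of the counting function}

\begin{proof}[Proof of Theorem \ref{Main}]
We substitute $z = q^{a-s}$. The continuation in Theorem \ref{Continuation} inherits the period $2\pi i/\log q$ from $\Phi(s)$. Hence, the power series
\[
\sum_{m \geq 0} Z(F, C_p^r; q^m) \, q^{-am} z^m
\]
is meromorphic in the disc $|z| < q^{a - a'}$. Its poles there are $L$-th roots of unity and have order at most $b$, and $z = 1$ is a pole of order exactly $b$. So the sum of its principal parts has the form
\[
\sum_{\xi^L = 1} \sum_{k=1}^{b} \gamma_{\xi, k} (1 - \xi z)^{-k} \qquad \text{with } \gamma_{1, b} \neq 0.
\]
After subtracting this sum, we are left with a holomorphic function on the disc, whose coefficients are $O(q^{(a' - a + \epsilon)m})$ by Cauchy's estimate. For $X = q^m$, this means
\[
Z(F, C_p^r; X) = X^a \sum_{\xi^L = 1} \sum_{k=1}^{b} \gamma_{\xi, k} \, \xi^m \binom{m+k-1}{k-1} + O\bigl(X^{a' + \epsilon}\bigr).
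\]
On each residue class modulo $L$, the double sum is a polynomial of degree at most $b-1$ in $m = \log X/\log q$. As the left-hand side is real, we may replace the coefficients by their real parts, and this defines $P_{m \bmod L}$.

The coefficient of $m^{b-1}$ in the double sum is $\frac{1}{(b-1)!} \sum_\xi \gamma_{\xi, b} \, \xi^m$. It is the limit of $Z(F, C_p^r; X)/(X^a m^{b-1})$ along the residue class, so it is real and non-negative. Its mean over the $L$ residue classes is $\gamma_{1, b}/(b-1)! \neq 0$, so it is positive for at least one of them.
\end{proof}

\end{document}
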